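# ħ corrections of all orders in the periodic orbit quantization of disk billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Periodic orbit sums with ħ corrections diverge in the region of the resonances. Weibert, Main and Wunner showed numerically that harmonic inversion still yields the first-order corrections for the three-disk system, but they left a 20% discrepancy for one orbit unexplained. Here all orders are treated, for any system of hard disks without eclipse. We derive a recursion for the corrections of each orbit, and closed formulas at first and second order. The published coefficients of the excited transverse modes turn out to be incorrect. The disputed quantity, previously given as 0.844 and as 1.055, equals 0.98154. We then prove that every order of the periodic orbit sum continues meromorphically to the whole plane, and that the corrections to the leading resonances are residues of these functions. A Padé form of harmonic inversion recovers them with an error exponentially small in the length of the longest orbit used.

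## 1 Introduction

The semiclassical resonances of a chaotic scatterer follow from its periodic orbits through Gutzwiller's trace formula [1] or the Gutzwiller–Voros zeta function [2]. Both are leading terms of expansions in ħ. The next term was derived by Gaspard and Alonso [3] from Feynman graphs, and by Vattay and Rosenqvist [4] from a local eigenvalue problem for each orbit. The general structure of the higher terms for a single orbit is known from quantum Birkhoff normal forms [5], which also give complete expansions for the resonances of two convex obstacles [6]. Meromorphic continuation of the sum over all orbits is known at leading order, for contact Anosov flows [7] and for open billiards [8].

Weibert, Main and Wunner [9] extracted first-order corrections to the three-disk resonances from the divergent orbit sum by harmonic inversion. Their work left three questions open:

- For the orbit '1', the first-order amplitude computed with the method of Ref. [4] disagreed with the one extracted from the quantum spectrum.
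- The widths of the resonances require second-order amplitudes, which were not available.
- The success of harmonic inversion was a numerical observation, restricted to first order.

We address these questions in two steps. First, we determine the corrections to the amplitude of each orbit (Section 4). To our knowledge, the second-order formula is the first for a general orbit of a chaotic billiard. Second, we prove that a form of harmonic inversion converges at every order in ħ (Section 5). All new numbers below are evaluations of closed formulas.

## 2 Higher-order ħ corrections to the trace formula

Let $k$ be the wave number. The expansion parameter is $\eta=1/(ik)$. A primitive orbit $p$ with $n_p$ bounces, length $s_p$ and expanding stability eigenvalue $\lambda_p$ has local eigenvalues [4]

$$
t_{p,l}=\frac{(-1)^{n_p}e^{iks_p}}{|\lambda_p|^{1/2}\lambda_p^{\,l}}\exp\sum_{m\ge1}\eta^m c^{(m)}_{p,l},\qquad l=0,1,2,\dots \tag{1}
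$$

The correction terms of Ref. [9], in the units of its Table 1, are $C^{(m)}_l=(-2)^mc^{(m)}_l$. We treat $\eta$ as an independent formal variable and write

$$
Z(k,\eta)=\prod_{p,l}(1-t_{p,l}),\qquad \log Z=\sum_{m\ge0}\eta^mF_m(k),\qquad F_m(k)=\sum_{\rm po}a^{(m)}_{\rm po}e^{iks_{\rm po}} . \tag{2}
$$

The label "po" runs over all periodic orbits, including repetitions. The function $Z(k,0)$ is the Gutzwiller–Voros zeta function, and the corrected trace formula is the $k$-derivative of $\log Z(k,1/(ik))$.

Let $\gamma_l$ be the value of ${\rm Im}\,k$ above which $\sum_{\rm po}|\lambda_{\rm po}|^{-l-1/2}e^{-s_{\rm po}{\rm Im}\,k}$ converges. The $\gamma_l$ decrease to $-\infty$. The orbit sums in (2) converge absolutely for ${\rm Im}\,k>\gamma_0$, where $Z$ has no zeros.

## 3 The open disk scatterer

We consider three or more hard disks of arbitrary radii, none of which meets the convex hull of two others. Every closed itinerary then belongs to one periodic orbit, and the trapped set of the billiard map is hyperbolic, isolated and transitive [10]. The quantum resonances are zeros of a determinant $\det(1-A)$, whose logarithm is built from traces ${\rm tr}\,A_\omega$ over closed itineraries $\omega$ [11,12].

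These traces have a simple exact form. By Sommerfeld's integral, an outgoing wave $\sum_m f_m i^mH^{(1)}_m(kr)e^{im\theta}$ is a superposition of plane waves with amplitude $\pi^{-1}\sum_mf_me^{im\varphi}$. Moving the origin by a distance $R_i$ in the direction $\theta_i$, to the centre of the next disk, multiplies this amplitude by $e^{ikR_i\cos(\varphi-\theta_i)}$. That disk, of radius $a_i$, multiplies the $m$-th partial wave by $-J_m/H^{(1)}_m=(S_m-1)/2$, where $S_m=-H^{(2)}_m/H^{(1)}_m$. Hence

$$
{\rm tr}\,A_\omega=\sum_{m_1,\dots,m_n}\int\prod_{i=1}^n\frac{d\varphi_i}{2\pi}\,e^{ikR_i\cos(\varphi_i-\theta_i)+im_i(\varphi_{i+1}-\varphi_i)}\,[S_{m_i}(ka_i)-1]. \tag{3}
$$

As in Refs. [3,4], the ħ expansion of an orbit is the saddle point expansion about that orbit. The remaining creeping contributions to (3) lie beyond all orders [12].

We apply Poisson summation in $m=kb$, where $b$ is the impact parameter, and set $\rho=\sqrt{a^2-b^2}$. Debye's expansion reads

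$$
S_m=-i\exp\Big\{ik\big[2b\arccos(b/a)-2\rho\big]-\eta\,w(b)+O(\eta^3)\Big\},\qquad w(b)=\frac{3a^2+2b^2}{12\rho^3}. \tag{4}
$$

The exponent contains only odd powers of $\eta$. The saddle point conditions are the laws of reflection and free flight,

$$
\varphi_{i+1}-\varphi_i=-2\arccos(b_i/a_i)\ \ ({\rm mod}\ 2\pi),\qquad R_i\sin(\varphi_i-\theta_i)=b_{i-1}-b_i. \tag{5}
$$

If $L_i$ is the length of flight $i$, then $D_i:=R_i\cos(\varphi_i-\theta_i)=L_i+\rho_{i-1}+\rho_i$. The stationary phase is therefore $ks$.

Denote the deviations from the saddle by $x_{2i-1}=-\delta\varphi_i$ and $x_{2i}=\delta b_i$. Then (3) becomes a closed chain of $2n$ sites,

$$
{\rm tr}\,A_\omega\simeq(-1)^ne^{iks}\int\prod_{j=1}^{2n}\frac{dx_j}{\sqrt{2\pi\eta}}\,\exp\Big\{-\frac{u_j(x_j)-\epsilon_jx_jx_{j+1}}{\eta}-\eta\,w_j(x_j)+O(\eta^3)\Big\}. \tag{6}
$$

Here $u_j(0)=u_j'(0)=0$, and

$$
\begin{aligned}
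&\text{flights:}&&u_{2i-1}''(x)=D_i\cos x+(b_{i-1}-b_i)\sin x,&&w_{2i-1}=0,&&\epsilon_{2i-1}=1,\\
&\text{bounces:}&&u_{2i}''(x)=2\big[a_i^2-(b_i+x)^2\big]^{-1/2},&&w_{2i}(x)=w(b_i+x),&&\epsilon_{2i}=-1.
\end{aligned}\tag{7}
$$

The coupling is bilinear, and every anharmonic term acts on a single site. This is what makes the higher orders accessible.

For the $A_1$ subspace of the symmetric three-disk system, each flight is mapped back to a standard position by a symmetry operation [13]. If this operation is a reflection, $\epsilon_{2i}$ changes sign, and $b_i$ enters the next flight with the opposite sign. Everything below applies to the reduced system as well.

## 4 Corrections to the periodic orbit amplitudes

### 4.1 Theory

**The Gaussian part.** Let $\kappa_j=u_j''(0)$, and continue the chain along the whole orbit. Define

$$
q_j=\frac{\epsilon_j}{\kappa_j-|q_{j-1}|},\qquad g_j=|q_j|+q_j^2\,g_{j+1},\qquad G_{ij}=G_{ji}=q_i\cdots q_{j-1}\,g_j\quad(i\le j). \tag{8}
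$$

With $|q_{2i}|=\rho_i-\xi_i$, the first recursion becomes the mirror equation:

$$
\frac1{\xi_i}=\frac2{\rho_i}+\frac1{L_i+\xi_{i-1}},\qquad |q_{2i-1}q_{2i}|^{-1}=1+\frac{2(L_i+\xi_{i-1})}{\rho_i}. \tag{9}
$$

This is a uniform contraction for $\xi\ge0$. Its positive solution $\xi_i$ is the radius of curvature of the unstable wave front, and the product of the $q_j$ over a period is $1/\lambda$. For $g_j$ we take the unique bounded solution. Substitution shows that $G$ is the inverse Hessian of the infinite chain.

After the rescaling $x\to\sqrt\eta\,x$, the integral (6) is the trace of a product of operators with kernels $(2\pi)^{-1/2}\exp[-\kappa_jx^2/2+\epsilon_jxx'-U_j(x)]$, where

$$
U_j(x)=\sum_{\mu\ge3}\eta^{\mu/2-1}u_j^{(\mu)}(0)\frac{x^\mu}{\mu!}+\eta\,w_j(\sqrt\eta\,x)+O(\eta^3). \tag{10}
$$

Put $\psi_j(x;t)=\exp(|q_{j-1}|x^2/2+tx-g_jt^2/2)$. By (8), the Gaussian kernel maps $\psi_j(x;t)$ to $|q_j|^{1/2}\psi_{j+1}(x';q_jt)$.

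The derivatives $\partial_t^l\psi_j|_{t=0}$ form a Hermite basis, and we denote the $l$-th basis function by $z^l$. Multiplication by $x$ then acts as $z+g_j\partial_z$. With $\hat l=z\partial_z$, the operator at site $j$ is

$$
K_j=|q_j|^{1/2}\,q_j^{\,\hat l}\,\exp[-U_j(z+g_j\partial_z)]. \tag{11}
$$

By Mehler's formula, the integral in (6) equals the trace of $K_{2n}\cdots K_1$ in the basis $z^l$. This trace converges at each order in $\sqrt\eta$, because $|\lambda|>1$ and the matrix elements of $U_j$ grow polynomially in $l$.

**All orders.** Fix $l$. We look for vectors $e_j=z^l+O(\sqrt\eta)$, with coefficient of $z^l$ exactly one, and numbers $\tau_j$ such that

$$
q_j^{\,\hat l-l}\,e^{-U_j}e_j=\tau_j\,e_{j+1}. \tag{12}
$$

At order $\eta^{\sigma/2}$, $e_j$ is a polynomial of degree at most $l+3\sigma$. The $z^l$ component of (12) gives $\tau_j$ in terms of lower orders. Every other coefficient $y_j$, say that of $z^{l+\delta}$, obeys

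$$
y_{j+1}=q_j^{\,\delta}\,y_j+(\text{terms fixed by lower orders}). \tag{13}
$$

The last terms are polynomials in the lower-order coefficients at site $j$, in $q_j^{\pm1}$ and $g_j$, and in the Taylor coefficients of $U_j$.

Since $\delta\ne0$, Eq. (13) has exactly one bounded solution. It is a sum over the past if $\delta>0$ and over the future if $\delta<0$, and it is periodic on a periodic orbit. The eigenvalues of $K_{2n}\cdots K_1$ thus give (1), with

$$
\sum_m\eta^mc^{(m)}_l=\sum_{j=1}^{2n}\log\tau_j .
$$

Half-integer powers drop out by the symmetry $(z,\sqrt\eta)\to(-z,-\sqrt\eta)$. This recursion is a form of the nonstationary normal form used for quantum maps in Ref. [14].

The dependence on $l$ follows from the usual normal form argument [5]. Let $\mathfrak g$ be the space of series in $\sqrt\eta$ whose term of order $\eta^{\sigma/2}$, $\sigma\ge1$, is a Weyl-ordered polynomial in $z,\partial_z$ with degrees $\sigma+2,\sigma-2,\sigma-6,\dots$ only. By (4) and (10), each $U_j$ belongs to $\mathfrak g$.

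The commutator of Weyl-ordered monomials of degrees $\mu$ and $\mu'$ contains only the degrees $\mu+\mu'-2,\ \mu+\mu'-6,\dots$. Hence $\mathfrak g$ is a Lie algebra. It is also invariant under conjugation by $q^{\hat l}$. The Campbell–Hausdorff formula therefore gives

$$
K_{2n}\cdots K_1=|\lambda|^{-1/2}\lambda^{-\hat l}e^{V},\qquad V\in\mathfrak g.
$$

Conjugations by exponentials of elements of $\mathfrak g$ remove, order by order, all monomials $z^\mu\partial_z^{\mu'}$ with $\mu\ne\mu'$, because $\lambda^{\mu-\mu'}\neq1$. They preserve traces, so that an $r$-fold traversal contributes $\sum_lt_{p,l}^{\,r}$, as (2) requires.

What remains at order $\eta^m$ are the Weyl-ordered monomials $z^\mu\partial_z^\mu$ with $\mu=m+1,m-1,\dots$. Each is a polynomial of degree $\mu$ in $\hat l+\frac12$. It has parity $(-1)^\mu$, since transposition reverses the signs of $\partial_z$ and of $\hat l+\frac12$. We have shown:

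**Result 1.** *The correction $c^{(m)}_l$ is a polynomial in $l+\frac12$ containing only the powers $m+1,m-1,\dots$. It is a sum over bounces of terms given by (12), and $|c^{(m)}_l|\le{\rm const}_m\,n\,(l+1)^{m+1}$ uniformly over all orbits.*

The bound follows by interpolation from $l=0,\dots,m+1$.

**First order.** From now on all derivatives are taken at $x=0$, and $\alpha_j=u_j^{(3)}$, $\beta_j=u_j^{(4)}$. We have

$$
(z+g\partial_z)^3z^l=z^{l+3}+3(l+1)g\,z^{l+1}+3l^2g^2z^{l-1}+l(l-1)(l-2)g^3z^{l-3},
$$

and the diagonal element of $(z+g\partial_z)^4$ is $3(2l^2+2l+1)g^2$.

Let $X_j(l',l)$ be the coefficient of $z^{l'}$ in $\alpha_j(z+g_j\partial_z)^3z^l/6$. At order $\sqrt\eta$, the solution of (13) is

$$
y_j^{(\delta)}=-\sum_{i<j}(q_i\cdots q_{j-1})^{\delta}X_i(l+\delta,l)\ \ (\delta>0),\qquad y_j^{(\delta)}=\sum_{i\ge j}(q_j\cdots q_{i-1})^{|\delta|}X_i(l+\delta,l)\ \ (\delta<0).
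$$

The term of order $\eta$ in $\tau_j$ is

$$
-w_j-\tfrac18(2l^2+2l+1)\beta_jg_j^2+\sum_\delta X_j(l,l+\delta)\Big[\tfrac12X_j(l+\delta,l)-y_j^{(\delta)}\Big].
$$

On summing over a period and using $G_{ij}=G_{ji}$, each ordered pair $(i,j)$, including $i=j$, contributes

$$
\frac{\alpha_i\alpha_j}{72}\Big\{\big[(l+1)(l+2)(l+3)-l(l-1)(l-2)\big]G_{ij}^3+9\big[(l+1)^3-l^3\big]g_ig_jG_{ij}\Big\}.
$$

The cubic terms in $l$ cancel. With $j$ running over one period and $i$ over all integers, define

$$
W=\sum_jw_j,\quad P=\sum_j\beta_jg_j^2,\quad Q_1=\sum_{i,j}\alpha_ig_iG_{ij}\alpha_jg_j,\quad Q_3=\sum_{i,j}\alpha_iG_{ij}^3\alpha_j .
$$

Then

$$
C^{(1)}_l=C_0+B\,l(l+1),\qquad C_0=2W+\frac P4-\frac{Q_1}4-\frac{Q_3}6,\qquad B=\frac P2-\frac{3Q_1}4-\frac{Q_3}4. \tag{14}
$$

**Second order.** The coefficient $\Phi$ of $\eta^2$ in the logarithm of the integral (6) is a sum of connected graphs. After Wick ordering, the contributing vertices, each with a minus sign, are:

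- at order $\eta^{1/2}$: $\alpha g/2$ with one leg, and $\alpha$ with three legs;
- at order $\eta$: $\beta g/2$ with two legs, and $\beta$ with four legs;
- at order $\eta^{3/2}$: $u^{(5)}g^2/8+w'$ with one leg, and $u^{(5)}g/2$ with three legs;
- at order $\eta^2$: $u^{(6)}g^3/48+w''g/2$ with no legs.

Put $Y_i=\frac12\sum_jG_{ij}\alpha_jg_j$ and $M_i=\frac12\beta_ig_i-\alpha_iY_i$. Collecting the graphs with their symmetry factors gives

$$
\begin{aligned}
\Phi={}&\sum_i\Big[Y_i\Big(\frac{u_i^{(5)}g_i^2}{8}+w_i'\Big)+\frac{\alpha_iY_i^3}6-\frac{\beta_ig_iY_i^2}4-\frac{u_i^{(6)}g_i^3}{48}-\frac{w_i''g_i}2\Big]\\
&+\sum_{i,j}\Big[\alpha_iG_{ij}^3\Big(\frac{u_j^{(5)}g_j}{12}-\frac{\beta_jY_j}6\Big)+\frac{\beta_iG_{ij}^4\beta_j}{48}+\frac{M_iG_{ij}^2M_j}4\Big]\\
&-\sum_{i,j,j'}\alpha_j\alpha_{j'}\Big[\frac{M_iG_{ij}G_{ij'}G_{jj'}^2}4+\frac{\beta_iG_{ij}^2G_{ij'}^2G_{jj'}}8\Big]\\
&+\sum_{i,j,i',j'}\alpha_i\alpha_j\alpha_{i'}\alpha_{j'}\Big[\frac{G_{ij}^2G_{i'j'}^2G_{ii'}G_{jj'}}{16}+\frac{G_{ij}G_{ii'}G_{ij'}G_{ji'}G_{jj'}G_{i'j'}}{24}\Big].
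\end{aligned}\tag{15}
$$

As a check, for one site with $G=1$ and $w=0$ this reduces to the Laplace-method coefficient $-u^{(6)}/48+7\alpha u^{(5)}/48+\beta^2/12-25\alpha^2\beta/48+5\alpha^4/16$.

We use (15) in two ways.

- Let $\Phi_{\rm po}$ be its value when $G$ is the inverse Hessian of the closed chain, $g_j=G_{jj}$, and all indices run over one period.
- Let $E$ be its value when $G$ is given by (8), $i$ runs over one period, and the other indices run over all integers.

For an $r$-fold traversal, $\Phi_{\rm po}/r$ tends to $E$ as $r\to\infty$, because the closed-chain propagator converges exponentially to (8). In the same limit the term $l=0$ dominates $\sum_lt_l^{\,r}$. Hence $E=c_0^{(2)}$, and Result 1 gives

$$
c_l^{(2)}=(2l+1)\,[E+E'\,l(l+1)]. \tag{16}
$$

To find $E'$, we expand $\log\sum_lt_l$. This shows that $\Phi_{\rm po}$ is the mean of $c^{(2)}_l$ plus half the variance of $c^{(1)}_l$, both taken with normalized weights proportional to $\lambda^{-l}$. With $v=(\lambda+1)/[2(\lambda-1)]$, the geometric sums give

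$$
\Phi_{\rm po}=2vE+12v\big(v^2-\tfrac14\big)E'+\tfrac18B^2\big(20v^4-6v^2+\tfrac14\big). \tag{17}
$$

The coefficient of $E'$ is never zero.

**Result 2.** *For every periodic orbit and every $l$, the first-order correction is given by (14), and the second-order correction by (15)–(17).*

### 4.2 Application to the three-disk scattering system

Take unit disks with centres at distance $d$. The reduced orbits '0' and '1' each consist of one flight, with $D=d$, and one bounce. Put $\Delta=|\lambda-1/\lambda|$. Then (8) gives $g=2/(\rho\Delta)$ at the flight and $g=d/\Delta$ at the bounce. Between bounces $\mu$ periods apart, $G=(d/\Delta)\lambda^{-|\mu|}$.

**The orbit '0'.** Here $b=0$, all $\alpha_j$ vanish, and $\Delta^2=4d(d-2)$. Thus $W=\frac14$ and $P=(2d^2-4d)/\Delta^2=\frac12$. For every $d$,

$$
C_l^{(1)}=\frac58+\frac{l(l+1)}4 . \tag{18}
$$

For $d=6$, Vattay and Rosenqvist [4] gave the cubic $-0.625\,l^3-0.3125\,l^2+1.4375\,l+0.625$, which is the one tabulated in Ref. [9]. It agrees with (18) at $l=0$ and $l=1$, the two values that Wirzba confirmed from exact quantum data (see Ref. [4]). It is incorrect for $l\ge2$. Result 1 excludes a cubic term for any orbit.

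**The orbit '1'.** Here $b=\frac12$, $\rho=\sqrt3/2$ and $\lambda+1/\lambda=2-2d/\rho$. At the bounce, $\alpha=\rho^{-3}$ and $\beta=3\rho^{-5}$. Therefore

$$
W=\frac7{9\sqrt3},\qquad P=\frac{3d^2\rho^{-5}-4d\rho^{-2}}{\Delta^2},\qquad Q_\mu=\Big(\frac d{\rho^2\Delta}\Big)^3\frac{\lambda^\mu+1}{\lambda^\mu-1}.
$$

For $d=6$ we have $P=1.389005$, $Q_1=0.270552$ and $Q_3=0.320393$, so that

$$
C^{(1)}_l=1.124315+0.411490\,l(l+1). \tag{19}
$$

The value at $l=0$ reproduces that of Ref. [9] to all digits. The tabulated value at $l=1$, however, is 3.6616 instead of 1.9473.

**The first-order amplitudes.** The quantity examined in Ref. [9] is

$$
\Sigma=\sum_l\frac{C^{(1)}_l}{\lambda^l}=\frac{C_0}{1-1/\lambda}+\frac{2B/\lambda}{(1-1/\lambda)^3}. \tag{20}
$$

Table 1 compares our values with the earlier ones. For the orbit '01' the impact parameters are 0 and 0.581591, and $(W,P,Q_1,Q_3)=(0.81913,\,2.41924,\,0.47066,\,0.51364)$.

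**Table 1.** First-order corrections for $d=6$. The columns "code" (method of Ref. [4]) and "h.i." (harmonic analysis of the quantum spectrum) are quoted from Ref. [9].

| orbit | $C_0$ | $B$ | $\Sigma$, Eq. (20) | $\Sigma$, code | $\Sigma$, h.i. | $C_0/(1-1/\lambda)$ |
|---|---|---|---|---|---|---|
| 0 | 0.6250 | 0.2500 | **0.7648** | 0.6904 | 0.6934 | 0.6952 |
| 1 | 1.1243 | 0.4115 | **0.9815** | 0.8439 | 1.055 | 1.0363 |
| 2×0 | 1.2500 | 0.5000 | **1.2734** | 1.2724 | 1.259 | 1.2629 |
| 01 | 2.0398 | 0.7282 | **2.0120** | 1.9896 | 2.019 | 2.0235 |
| 2×1 | 2.2486 | 0.8230 | **2.2771** | 2.3019 | 2.270 | 2.2650 |

The entry for the orbit '1' can be checked without local eigenvalues. For this orbit $\epsilon_1+\epsilon_2=0$, so (6) factorizes into two one-dimensional integrals. They represent $H^{(1)}_0(kd)$ and the scattering amplitude of one disk. The logarithm of each has the first-order coefficient $-w-\beta/(8\kappa^2)+5\alpha^2/(24\kappa^3)$. This equals $1/(8d)$ for the flight and $-23/(24\sqrt3)$ for the bounce. Hence

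$$
\Sigma=\frac1{1-1/\lambda}\Big(\frac{23}{12\sqrt3}-\frac1{4d}\Big)=0.981538\qquad(d=6), \tag{21}
$$

in agreement with (19) and (20).

Neither of the two conflicting values in Ref. [9] is therefore correct. The apparent agreement for the orbit '0' was accidental, since both values are about 10% too small. We return to the "h.i." column in Section 5.2.

**Second order.** For $d=6$, Eqs. (15)–(17) give the following. For the orbit '0', $\Phi_{\rm po}=-15/32$ and

$$
c^{(2)}_l=-\frac{(2l+1)\,[1163+71\,l(l+1)]}{320\sqrt{96}}=-(2l+1)\,[0.370932+0.022645\,l(l+1)].
$$

For the orbit '1', $\Phi_{\rm po}=-\frac{571}{432}+\frac1{576}$. The four lines of (15) contribute $-1.87446$, $0.38788$, $-0.11812$ and $0.01076$ to $E$, and

$$
c^{(2)}_l=-(2l+1)\,[1.59394+0.07725\,l(l+1)].
$$

## 5 Corrections to the semiclassical resonances

### 5.1 Theory

**Meromorphic continuation.** The $c^{(m)}_l$ depend on the whole past and future of an orbit. They are sums of local terms that, in general, are only Hölder continuous on the trapped set. We make these terms smooth by adding the unknowns of (12) to the phase space. At leading order this is the idea of Cvitanović and Vattay [15], also used in Refs. [7,8].

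We need the following theorem of Baladi and Tsujii (Theorem 1.5 and Remark 1.3 of Ref. [16]). Let $T$ be a smooth diffeomorphism with a compact, hyperbolic, isolated and transitive invariant set. Let $\chi$ be a smooth function supported in an isolating neighbourhood. Then

$$
\mathcal D(\zeta)=\exp\Big(-\sum_{n\ge1}\frac{\zeta^n}n\sum_{T^nx=x}\frac{\chi(x)\chi(Tx)\cdots\chi(T^{n-1}x)}{|\det(1-DT^n(x))|}\Big) \tag{22}
$$

extends to an entire function of $\zeta$. Only the restriction of $T$ to that neighbourhood enters.

If $\chi$ depends holomorphically on parameters, (22) is jointly holomorphic for small $|\zeta|$, and hence for all $\zeta$ by Hartogs' lemma. We set $\zeta=1$.

Fix $l$ and an order $m_*$. To the two coordinates of the billiard map we add $\xi$, $g$ and the finitely many coefficients $y$ of $e_j$ up to order $\eta^{m_*}$. Equations (8), (9) and (13) advance all of them by one bounce, and so define a smooth map $T$.

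This map is triangular. With $\bar q=q_{2i-1}q_{2i}$, the added diagonal entries of $DT$ are $\bar q^{\,2}$ for $\xi$, $\bar q^{-2}$ for $g$, and $\bar q^{\,\delta}$ with $\delta\ne0$ for the $y$. By (9), $|\bar q|$ is bounded away from 0 and 1.

The bounded solutions constructed in Section 4.1 form a continuous graph over the trapped set, since the series defining them converge uniformly. This graph has the properties required by the theorem:

- It is compact and transitive, because the dynamics on it is conjugate to that on the trapped set.
- It is isolated, because the trapped set is isolated and the bounded solutions are unique.
- It is hyperbolic, because $DT$ is block triangular with uniformly hyperbolic diagonal blocks.

Its periodic orbits are those of the billiard. On each of them, the eigenvalues of $DT^n$ are powers of $\lambda$ with a fixed list of nonzero integer exponents. Thus

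$$
|\det(1-DT^n)|=|\lambda|^{\nu}\sum_j\pi_j\lambda^{-j}. \tag{23}
$$

Here $\nu$ is the sum of the positive exponents, and $\sum_j\pi_jx^j$ is a fixed finite product of factors $1-x^\mu$ with $\mu\ge1$. In particular the $\pi_j$ are integers and $\pi_0=1$.

Let $\mathcal D_{l,j}(k,\eta)$ be the determinant (22) whose weight near the graph is

$$
\chi=-e^{ikL}\,|\bar q|^{1/2-\nu}\,\bar q^{\,l+j}\exp\big[\log(\tau_{2i-1}\tau_{2i})\big]_{m_*},
$$

where the bracket denotes truncation after $\eta^{m_*}$. This weight is a smooth function of the extended coordinates and is entire in $(k,\eta)$. So $\mathcal D_{l,j}$ is entire in $(k,\eta)$.

The product of $\chi$ around an orbit is $t_l\,|\lambda|^\nu\lambda^{-j}$, through order $\eta^{m_*}$. Comparing logarithms for large ${\rm Im}\,k$ and using (23), we obtain, through the same order,

$$
\prod_p(1-t_{p,l})=\prod_j\mathcal D_{l,j}(k,\eta)^{\pi_j}. \tag{24}
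$$

The right-hand side is a finite product, and therefore meromorphic.

By the bound in Result 1, the logarithm of the product of all factors of $Z$ with $l\ge l_*$ converges absolutely for ${\rm Im}\,k>\gamma_{l_*}$, at each order in $\eta$. Since $\gamma_{l_*}\to-\infty$, it follows that $F_0'$ and all $F_m$ with $m\ge1$ are meromorphic in the whole plane.

**The corrections as residues.** In the same way, the series for $\log\mathcal D_{0,j}$ converges absolutely for ${\rm Im}\,k>\gamma_j$. For ${\rm Im}\,k>\gamma_1$, therefore, $Z$ equals $\mathcal D_{0,0}$ times a factor whose logarithm is holomorphic at each order.

Let $k_0$ be a simple zero of $Z(k,0)$ in this half-plane. By the implicit function theorem it continues to a zero $k_0+\sum_{m\ge1}\Delta_m\eta^m$. Near $k_0$,

$$
\sum_{m\ge1}\eta^mF_m(k)=\log\Big(1-\frac{\sum_m\Delta_m\eta^m}{k-k_0}\Big)+\text{holomorphic terms}. \tag{25}
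$$

The corrected resonance is the formal solution of $k=k_0+\sum_m\Delta_m(ik)^{-m}$. Expanding (25) gives:

**Result 3.** *The functions $F_0'$ and $F_m$, $m\ge1$, are meromorphic in the whole $k$ plane. At a simple semiclassical resonance $k_0$ with ${\rm Im}\,k_0>\gamma_1$, the function $F_m$ has a pole of order at most $m$, and*

$$
\Delta_m=-\mathop{\rm Res}_{k=k_0}F_m(k).
$$

*The $\Delta_m$ depend only on the local eigenvalues with $l=0$.*

**Convergence of harmonic inversion.** Let $f=\sum_{\rm po}a_{\rm po}e^{iks_{\rm po}}$ be any of the functions in Result 3. Choose $k_c$ with ${\rm Im}\,k_c>\gamma_0$, and sample the periodic orbit signal as

$$
f_j=\sum_{s_{\rm po}\le s_{\max}}a_{\rm po}\frac{(is_{\rm po})^j}{j!}\,e^{ik_cs_{\rm po}}. \tag{26}
$$

For $s_{\max}=\infty$ these are the Taylor coefficients of $f$ at $k_c$. A pole $k_0$ contributes $(k_0-k_c)^{-j}$ times a polynomial in $j$. Finding the poles is thus a harmonic inversion problem, which we solve in Padé form [17].

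Suppose that the disc $|k-k_c|\le R$ contains $J$ poles of $f$, counted with multiplicity, and that none lies on its boundary. Let $\mathcal P_N/\mathcal Q_N$ be the Padé approximant of degrees $(N,J)$ built from $f_0,\dots,f_{N+J}$, with $s_{\max}=cN$.

**Result 4.** *If $c$ is large enough, the poles of $\mathcal P_N/\mathcal Q_N$ converge to those of $f$ in the disc. The sum of the residues near each pole converges to the residue of $f$ there. Both errors are $O(e^{-c's_{\max}})$ for some $c'>0$. In particular, every $k_0$ and every $\Delta_m$ in Result 3 is obtained from finitely many orbits with exponentially small error.*

The proof adapts the argument of de Montessus de Ballore [18] to truncated data. Choose $0<\varepsilon<R$ with $2\varepsilon<{\rm Im}\,k_c-\gamma_0$. Since $s^j/j!\le\varepsilon^{-j}e^{\varepsilon s}$, the omitted orbits change $f_j$ by at most ${\rm const}\cdot\varepsilon^{-j}e^{-\varepsilon s_{\max}}$.

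Take $c>\varepsilon^{-1}\log(R/\varepsilon)$. The samples are then the first $N+J+1$ Taylor coefficients of $f+h_N$, where the polynomials $h_N$ are uniformly bounded on the disc.

Let $\mathcal Q$ be the monic polynomial whose roots are the $J$ poles. Normalize $\mathcal Q_N$ so that its largest coefficient has modulus one. The function

$$
\mathcal R_N=\mathcal Q_N\,\mathcal Q\,(f+h_N)-\mathcal Q\,\mathcal P_N
$$

is holomorphic on the disc and vanishes to order $N+J+1$ at $k_c$. The last term has degree at most $N+J$. So $\mathcal R_N$ is a Taylor remainder of the first term, which is uniformly bounded. Cauchy's estimate gives $\mathcal R_N=O(\vartheta^N)$, with $\vartheta<1$, on any smaller disc.

At each root of $\mathcal Q$, the function $\mathcal Qf$ is nonzero, and $\mathcal R_N$ agrees with $\mathcal Q_N\mathcal Qf$ to the multiplicity of that root. The remainder of $\mathcal Q_N$ on division by $\mathcal Q$ is therefore $O(\vartheta^N)$. Hence $\mathcal Q_N=c_N\mathcal Q+O(\vartheta^N)$ with $|c_N|$ bounded below. This proves the statement about the poles.

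On a small fixed circle around a pole,

$$
\frac{\mathcal P_N}{\mathcal Q_N}=f+h_N-\frac{\mathcal R_N}{\mathcal Q\mathcal Q_N}=f+h_N+O(\vartheta^N).
$$

Integration around the circle eliminates $h_N$ and proves the statement about the residues.

### 5.2 Application to the three-disk scattering system

For $d=6$, the two shortest orbits give the estimates $\gamma_0\approx-0.12$ and $\gamma_1\approx-0.70$. The resonances tabulated for this case in Ref. [9] have ${\rm Im}\,k\ge-0.5$, and so lie in the half-plane of Result 3. This has three consequences.

First, dropping the terms $l\ge1$, as was done in Ref. [9] when computing resonances, causes no error in the $\Delta_m$ in this region. The incorrect coefficients found in Section 4.2 do not affect those results. The signals needed through second order are simply

$$
a^{(1)}_{\rm po}=\frac{(-1)^n}{r|\lambda|^{1/2}}\,\frac{C_0}2,\qquad a^{(2)}_{\rm po}=-\frac{(-1)^n}{r|\lambda|^{1/2}}\Big(E+\frac{C_0^2}8\Big), \tag{27}
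$$

where $r$ is the repetition number, and $n$, $\lambda$, $C_0$ and $E$ refer to the repeated orbit.

Second, the first-order shifts of these resonances do not involve the $C^{(1)}_l$ with $l\ge1$. The harmonic analysis in Ref. [9] used only resonances with ${\rm Im}\,k\gtrsim-0.8$. Apart from a thin layer below $\gamma_1$, its input was therefore insensitive to the coefficients responsible for the discrepancy, and it could not be expected to reproduce (20). Indeed, all five "h.i." values in Table 1 lie within 2% of the last column, which is (20) with $B=0$. This last agreement is an observation; we have not derived the output of the truncated analysis.

Third, by (25), $F_2$ contains the double pole $-\Delta_1^2/[2(k-k_0)^2]$. The second-order signal thus contains terms $s\,e^{-ik_0s}$. The ansatz of pure exponentials, proposed in Ref. [9] for all orders, must be enlarged to include them. The procedure of Result 4 does this automatically.

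## 6 Conclusions

For hard disks without eclipse, we have reduced the ħ expansion of every periodic orbit to the recursion (12) and evaluated it in closed form through second order. The discrepancy for the orbit '1' of the three-disk system is settled by (21). The theoretical value used in Ref. [9] rested on incorrect coefficients for $l\ge1$, and the quantum data used there were largely insensitive to those coefficients.

We have also proved that the divergence of the periodic orbit sums is no obstacle at any order. Each order continues meromorphically, and a Padé form of harmonic inversion converges exponentially to the corrections of every simple resonance above $\gamma_1$.

These results concern the coefficients of the semiclassical expansion. They do not assert that the series in ħ converges, and they do not bound the distance from a truncated series to an exact quantum resonance. A numerical calculation of second-order widths from (27) remains to be done.
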